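# Fluctuations and correlations in scattering on a resonance coupled to an optimally tuned chaotic background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a resonance coupled to a lossy chaotic background that has $M$ additional ports terminated by a tunable passive network. The network is adjusted in each realisation so as to maximise or minimise the transmission. For a time-reversal invariant background, we derive the exact joint distributions of the reflection, transmission and phase at the optimum, for any $M$, coupling and absorption. They are expressed through two explicit double integrals in which $M$ is only a parameter. The known distributions for a fixed background are the case $M=0$. As an application, we find the exact probability that coherent perfect absorption can be reached at a prescribed energy. At a large absorption rate $\gamma$ and matched coupling this takes $M\sim\sqrt\gamma$ ports, whereas a finite gain in transmission takes $M\sim\gamma$.

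## A. Introduction and formalism

A resonance that mixes with many chaotic states loses part of its flux to them, and the signal it transmits becomes random. For two channels, the amplitudes at the resonance energy are [1,2]

$$
t=\frac{t_0}{1+i\eta K}=\sqrt T e^{i\theta},\qquad r_\pm=1-\frac{1\mp r_0}{1+i\eta K}. \tag{1}
$$

Here $t_0$ and $r_0$ are the amplitudes without the background, $\eta$ is the ratio of the spreading width to the escape width, and $K=u-iv$ is the local Green's function of the background. Let the background be drawn from the Gaussian orthogonal ensemble (GOE), with level spacing $\Delta$ and absorption rate $\gamma=2\pi\Gamma_{\rm abs}/\Delta$. Then $K$ has the density

$$
\mathcal P(u,v)=\frac{P_0(x)}{2\pi v^2},\qquad x=\frac{1+|K|^2}{2v}, \tag{2}
$$

with a known function $P_0$ [3]. From (2), Savin obtained the joint distributions of reflection and transmission, and of intensity and phase [1,4].

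These results describe a background over which one has no control. Chaotic cavities are now routinely fitted with tunable elements, which are set to optimise a chosen response [5,6]. The optimal setting depends on the realisation, so (2) no longer applies.

For a given environment, the optimum over a fully connected network was found in closed form by Nerini, Li and Clerckx [7]. It is a nonlinear function of the whole multiport $K$ matrix. Exact results for that matrix at finite absorption concern reflection eigenvalues [8], single entries and the density of complex eigenvalues [9]; see [10] for a recent review. Optimisation over the incident wavefront in a fixed cavity has also been treated [11]. To our knowledge, the distribution of the optimum over the loads has not been obtained, even for one load.

We solve this problem for any number $M$ of tunable ports. In units where $\Delta=\pi$, the Green's function is

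$$
K=w^T\big(i\kappa-H-WXW^T\big)^{-1}w,\qquad \kappa=\gamma/4 . \tag{3}
$$

The $N\times N$ GOE matrix $H$ has $\langle H_{ij}^2\rangle=N(1+\delta_{ij})$. The vector $w$ couples the background to the resonance, and the $N\times M$ matrix $W$ couples it to the ports. Both have independent standard normal entries. We take $N\to\infty$ at fixed $M$ and $\kappa>0$; by orthogonal invariance, the couplings are then equivalent to fixed orthogonal vectors.

The $M\times M$ matrix $X$ describes the network. It is passive if $(X-X^\dagger)/2i\le0$, and lossless and reciprocal if $X$ is real symmetric. The port coupling strengths can be absorbed into $X$, so $M$ is the only new parameter.

Section B reduces the optimisation to a linear problem, whose statistics are derived in Sec. C. Section D gives the joint distributions at the optimum, Eqs. (31) and (32), which are our main result. Section E treats perfect absorption, and Sec. F concludes.

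## B. Attainable transmission and reflection amplitudes

Put $G=(i\kappa-H)^{-1}$, $k=W^TGw$ and $W^TGW=U-iV$, where $V=\kappa W^T(H^2+\kappa^2)^{-1}W>0$. The field in the background is $\phi=G(w+Wa)$, with port currents $a=Xb$ and port amplitudes $b=W^T\phi=k+(U-iV)a$. Hence $K=w^TGw+k^Ta$.

Passivity means $\mathrm{Im}\,a^\dagger b\ge0$, that is,

$$
(a-a_c)^\dagger V(a-a_c)\le\tfrac14k^\dagger V^{-1}k,\qquad a_c=-\tfrac i2V^{-1}k .
$$

Every such $a$ is produced by the passive network $X=aa^\dagger/(a^\dagger b)$, infinite $X$ being allowed as a limit. By the Cauchy–Schwarz inequality, the attainable values of $K$ form the disc $|K-K_c|\le s$, where

$$
K_c=w^TGw-\tfrac i2k^TV^{-1}k\equiv u_c-iv_c,\qquad s=\tfrac12k^\dagger V^{-1}k . \tag{4}
$$

This is a Weyl disc [12], and the same geometry underlies the solution in [7]. We write $v_\pm=v_c\pm s>0$ for the extreme values of $v$.

Note that $2\kappa s=w^T\Pi w$, where $\Pi$ is the orthogonal projector onto the $M$ columns of $G^*W$. Therefore

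$$
\langle s\rangle=M/2\kappa\qquad\text{at any }N. \tag{5}
$$

The key observation is that each boundary point comes from a *real-linear* problem. For an angle $\psi$, seek $\phi=\phi_1+i\phi_2\in\mathbb C^N$ and $a\in\mathbb R^M$ with

$$
(i\kappa-H)\phi=e^{i\psi}w+Wa,\qquad W^T\phi_2=0 . \tag{6}
$$

The solution has $a=V^{-1}\mathrm{Im}(e^{i\psi}k)$, and it gives

$$
K_\psi\equiv e^{-i\psi}w^T\phi=K_c+ise^{-2i\psi}. \tag{7}
$$

This is the boundary point with outward normal $ie^{-2i\psi}$. Since $a$ and $b=W^T\phi$ are now real, it is attained by a lossless reciprocal network. The matrix of system (6), acting on $(\phi_1,\phi_2,a)$, and its determinant are

$$
L=\begin{pmatrix}\kappa&-H&0\\ H&\kappa&W\\0&-W^T&0\end{pmatrix},\qquad D=\det L=\det(H^2+\kappa^2)\det V . \tag{8}
$$

## C. Distribution of the boundary points

All later results follow from the two densities

$$
\mathcal A=\langle\delta^2(K-K_\psi)\rangle,\qquad \mathcal B=\langle s\,\delta^2(K-K_\psi)\rangle .
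$$

Besides $x$, they depend on the variable

$$
\xi=\mathrm{Re}\,\zeta,\qquad \zeta=e^{2i\psi}\,\frac{1+K^2}{2v},\qquad |\zeta|^2=x^2-1 . \tag{9}
$$

For $\rho$ in the unit disc, define

$$
\epsilon=1-|\rho|^2,\qquad \tau=\frac{\epsilon}{2(1-\mathrm{Re}\,\rho)},\qquad Y=\frac{x(1+|\rho|^2)-2\,\mathrm{Re}\,\rho^*\zeta}{\epsilon},
$$

$$
d\mu=\frac{\kappa^4}{\sqrt\pi}\,\frac{\epsilon^{(M-5)/2}}{(1-\mathrm{Re}\,\rho)^M}\,e^{-\kappa(x+Y)}\,d^2\rho . \tag{10}
$$

Let $f_m=\kappa^{-3/2}I_{m+3/2}(2\kappa)$, with $I$ the modified Bessel function, so that $f_m'=df_m/d\kappa=2f_{m+1}+mf_m/\kappa$. We shall show that, as $N\to\infty$,

$$
\mathcal A=\frac{F_M+2Q_M\sin^2\psi}{2\pi v^2},\qquad \mathcal B=\frac{Q_M}{2\pi v}, \tag{11}
$$

where

$$
F_M(x,\xi)=\int d\mu\,\Big\{2Yf_M+f_M'+\frac{2M}{\kappa}\big[(1-\tau)f_M+\tau(x-\xi)f_{M-1}\big]\Big\}, \tag{12}
$$

$$
Q_M(x,\xi)=\frac M\kappa\int d\mu\;\tau\,\big(2Yf_{M-1}+f_{M-1}'\big). \tag{13}
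$$

Both integrals are even in $\mathrm{Im}\,\zeta$, so they depend only on $x$ and $\xi$. Every term is nonnegative, because $0<\tau\le1$, $Y>0$ and $|\xi|<x$.

### 1. Reduction to a plane

We count the unique solution of (6) by the Kac–Rice formula [13]. That is, we integrate the delta function of (6), multiplied by $D$, over $\phi$ and $a$, and average under the integral. This method has been applied to non-Hermitian eigenvectors by Fyodorov [14]. The use of the plane spanned by the real and imaginary parts of a vector follows Edelman [15].

For $N\ge2M+2$, the vectors $\phi_1,\phi_2$ are almost surely linearly independent. Otherwise, by (6), $H$ would map a nonzero vector of $\mathrm{span}(w,W)$ into that span, which has probability zero. For independent $\phi_1,\phi_2$, the residuals of (6) form a nondegenerate Gaussian vector, as the formula requires.

Choose an orthonormal basis in which $\phi_2=le_2$ and $\phi_1=pe_1+qe_2$, with $p,l>0$. Separate this plane from the remaining $N-2$ directions, which we call the bulk:

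$$
H=\begin{pmatrix}h&C^T\\ C&H'\end{pmatrix},\qquad w=\begin{pmatrix}w_\parallel\\ w'\end{pmatrix},\qquad W=\begin{pmatrix}W_\parallel\\ W'\end{pmatrix}.
$$

In the plane, define a real vector $c$ and a real matrix $J$ by $c^T\phi=e^{i\psi}$ and $J\phi=i\phi$. In particular, $c_2=\sin\psi/l$. With $\sigma=a/p$, Eqs. (6) become

$$
W_\parallel=e_1\omega^T,\quad C=-w'c^T-W'\sigma e_1^T,\quad h=\kappa J-w_\parallel c^T-(\omega^T\sigma)e_1e_1^T, \tag{14}
$$

where $\omega\in\mathbb R^M$ remains standard normal. The integration produces the following factors.

- The measure $d\phi_1d\phi_2$ becomes $\frac{2(2\pi)^{N-1}}{(N-2)!}\,l^{N-1}p^{N-2}dp\,dq\,dl$, and $da=p^Md\sigma$.
- The condition $W^T\phi_2=0$ gives $(2\pi)^{-M/2}l^{-M}$.
- Solving for $C$ gives $(pl)^{-(N-2)}$.
- Three of the four equations in the plane fix $h$ and give $(pl^2)^{-1}$. The fourth, which makes $h$ in (14) symmetric, gives $l\,\delta(\kappa|\phi|^2-v)$.
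- Since $w_\parallel^T\phi=e^{i\psi}K$, we have $d^2w_\parallel=du\,dv/(pl)$.

Including the Gaussian normalisations, we obtain at finite $N$

$$
\mathcal A=\frac{(2\pi)^{-3/2}N^{1/2-N}}{(N-2)!}\int\frac{dp\,dq\,dl}{p^2l}\Big(\frac pl\Big)^M\delta(\kappa|\phi|^2-v)\,e^{-|w_\parallel|^2/2}\int\frac{d\sigma\,\langle DE_N\rangle}{(2\pi)^{M/2}} . \tag{15}
$$

Here $E_N=\exp[-(2\,\mathrm{Tr}\,C^TC+\mathrm{Tr}\,h^2)/4N]$, and the average is over $H',w',W',\omega$. The formula for $\mathcal B$ has $sD$ in place of $D$.

We now use $|\phi|^2=v/\kappa$ and the complex phase rigidity $\rho=\phi^T\phi/|\phi|^2$ as variables. Then

$$
p^2=\frac{v\tau}\kappa,\quad p^2l^2=\frac{v^2\epsilon}{4\kappa^2},\quad \frac pl=\frac{\sqrt\epsilon}{1-\mathrm{Re}\,\rho},\quad \frac{dp\,dq\,dl}{p^2l}\,\delta(\kappa|\phi|^2-v)\to\frac{d^2\rho}{2v\epsilon^{3/2}} . \tag{16}
$$

Any real vector $y$ in the plane satisfies $\epsilon|\phi|^2|y|^2=2|y^T\phi|^2-2\,\mathrm{Re}[\rho^*(y^T\phi)^2]$. Hence

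$$
|c|^2+|w_\parallel|^2=2\kappa(x+Y). \tag{17}
$$

### 2. Averages over the bulk

Let $D_{n,m}$ be the unconditioned mean of determinant (8) for $n$ levels and $m$ ports, with the variances unchanged. For Gaussian $W$, the mean of $\det(W^TAW)$ is $m!$ times the $m$th elementary symmetric function of the eigenvalues of $A$. Therefore

$$
D_{n,m}=\kappa^m(\partial/\partial\kappa^2)^mD_{n,0}.
$$

Kösters' generating function for the product of two characteristic polynomials [16], specialised to the GOE and to arguments $\pm i\kappa/\sqrt N$, reads

$$
\sum_{n\ge0}\frac{D_{n,0}}{N^n}\frac{z^n}{n!}=\frac{\exp[\kappa^2z/(N(1-z))]}{(1-z)^{5/2}(1+z)^{1/2}} .
$$

Expand in $\kappa^2$. The coefficient of $z^n$ in $z^j(1-z)^{-j-5/2}(1+z)^{-1/2}$ is asymptotic to $n^{j+3/2}/[\sqrt2\,\Gamma(j+\frac52)]$, and is bounded by a constant multiple of this uniformly in $j$. At fixed $N-n$ we thus have, together with the $\kappa$ derivatives,

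$$
D_{n,m}\simeq\mathcal N_nf_m,\qquad \mathcal N_n=n!\,N^{n+3/2}/\sqrt2 . \tag{18}
$$

Let $\Omega$ have the two columns $(w,0,0)$ and $(0,w,0)$. Equation (7) at $\psi=0$ and $\pi/2$ gives

$$
\Omega^TL^{-1}\Omega=\begin{pmatrix}v_+&-u_c\\u_c&v_-\end{pmatrix}. \tag{19}
$$

Four exact averages follow:

$$
\begin{aligned}
\langle Du_c\rangle&=0, & \langle Dv_-\rangle&=D_{n,m+1},\\
\langle D(v_++v_-)\rangle&=\partial_\kappa D_{n,m},\quad & \langle D(u_c^2+v_+v_-)\rangle&=n(n+2)D_{n-1,m}.
\end{aligned} \tag{20}
$$

The first uses $H\to-H$. The second holds because $Dv_-$ is determinant (8) with $w$ appended to $W$. For the third, the average over $w$ of the trace of (19) is $\partial_\kappa\ln D$. For the fourth, Jacobi's identity for complementary minors equates $D$ times the determinant of (19) with $|w|^4$ times the determinant of the system restricted to $w^\perp$.

Since $n(n+2)\mathcal N_{n-1}/\mathcal N_n\to1$, the four averages divided by $\mathcal N_n$ tend to $0$, $f_{m+1}$, $f'_m$ and $f_m$.

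### 3. The conditioned determinant

Insert (14) into $L$ and let it act on a vector $(y_1,y_2,\alpha)$. The shift $\alpha\to\alpha+\sigma\,e_1^Ty_1$ is a congruence of unit determinant. It brings $L$ to the form

$$
L_0+ej^T-je^T,\qquad e=(0,e_1,0),\qquad j=(-W'\sigma,0,\omega),
$$

where $L_0$ is the matrix at $\sigma=\omega=0$. Writing $\Lambda_{ab}=a^TL_0^{-1}b$, we have

$$
D=\det L_0\,\big(1+\Lambda_{je}-\Lambda_{ej}+\Lambda_{ee}\Lambda_{jj}-\Lambda_{ej}\Lambda_{je}\big). \tag{21}
$$

For the radius, use $e^{i\psi}k=p[\omega-(U-iV)\sigma]$ in (4):

$$
2s/p^2=(\omega-U\sigma)^TV^{-1}(\omega-U\sigma)+\sigma^TV\sigma .
$$

The right-hand side equals $\hat\jmath^{\,T}L^{-1}\hat\jmath$ with $\hat\jmath=(-W\sigma,0,\omega)$. Indeed, $L^{-1}\hat\jmath$ has $\alpha=V^{-1}(\omega-U\sigma)$ and $y_1+iy_2=GW(\alpha-i\sigma)$. The congruence takes $\hat\jmath$ to $j$, and a determinant bordered by $j$ is unaffected by the terms $ej^T-je^T$. Thus

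$$
2sD=p^2\Lambda_{jj}\det L_0 . \tag{22}
$$

We show in Sec. C4 that $E_N$ supplies a standard normal weight for $\sigma$. On averaging over $\sigma$ and $\omega$, the terms linear in $j$ vanish. The quadratic terms split into $2M$ contributions of two kinds:

- A component of $\omega$ gives the minor with the corresponding port removed.
- A component of $\sigma$ borders the $y_1$ sector with a column $g$ of $W'$, which already borders the $y_2$ sector. This removes the port, restricts the bulk to $g^\perp$, and gives a factor $|g|^4$.

As in the last of Eqs. (20), the two kinds have the same limit.

Next we eliminate the bulk from $L_0$ by a Schur complement. By (19), this leaves the bulk determinant times the determinant of

$$
\begin{pmatrix}\kappa+v_-cc^T&-\tilde h\\ \tilde h&\kappa+v_+cc^T\end{pmatrix},\qquad \tilde h=\kappa J-\tilde wc^T,\quad \tilde w=w_\parallel-u_cc . \tag{23}
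$$

For the rest of this subsection, $u_c$ and $v_\pm$ refer to the bulk. Let $Z_0$ be the determinant of (23), and $Z_1$ its minor with the third row and column deleted. Denote by $[\,\cdot\,]_m$ the limiting average over a bulk with $m$ ports, weighted by its determinant and divided by $\mathcal N_{N-2}$. Then

$$
\frac{\langle D\rangle}{\mathcal N_{N-2}}\to[Z_0]_M+2M[Z_1]_{M-1},\qquad \frac{\langle sD\rangle}{\mathcal N_{N-2}}\to Mp^2[Z_0]_{M-1}. \tag{24}
$$

To evaluate the minors, put $\Xi=i\kappa-\tilde h$ and $c_\perp=(c_2,-c_1)^T=(\phi_1\sin\psi-\phi_2\cos\psi)/(pl)$. The definitions of $c$ and $J$ give

$$
\Xi\phi=e^{i\psi}\tilde w,\qquad \Xi e_2=c_2\tilde w-\frac\kappa l\phi^*,\qquad \Xi c_\perp=\frac{\kappa e^{i\psi}}{pl}\phi^* .
$$

Write $y\times y'=y_1y_2'-y_2y_1'$. The first two relations imply

$$
|\det\Xi|=\frac{\kappa|\phi\times\tilde w|}{pl},\qquad |\phi|^2|\Xi e_2|^2=\tilde w_2^2+c_2^2|\phi\times\tilde w|^2,
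$$

the latter by Lagrange's identity. That identity also gives $|\phi|^2|c|^2=1+|\phi\times c|^2$.

At $v_\pm=0$ we have $Z_0=|\det\Xi|^2$, and the coefficient of either $v_+$ or $v_-$ is $\kappa|\Xi c_\perp|^2$. The bulk enters (23) as a rank-two perturbation, so $v_+v_-$ has the same coefficient as $u_c^2$. Therefore

$$
Z_0=\frac{\kappa^2}{p^2l^2}\Big[|\phi\times\tilde w|^2+v_+v_-|\phi\times c|^2+v(v_++v_-)\Big].
$$

Expanding the $3\times3$ minor and using the same relations gives

$$
\begin{aligned}
Z_1&=\kappa|\Xi e_2|^2+\kappa^2c_2^2(v_++v_-)+v_-|e_2^T\Xi c_\perp|^2+\kappa v_+v_-c_2^2|c|^2\\
&=\frac{p^2\sin^2\psi}{v}Z_0+\frac{\kappa^2}v\big(\tilde w_2^2+v_+v_-c_2^2\big)+\frac{\kappa^2(q^2+l^2)}{p^2l^2}\,v_- .
\end{aligned}
$$

By (17), $|\phi\times w_\parallel|^2+|\phi\times c|^2=2vY$. Also $l^2(w_2^2+c_2^2)=(\mathrm{Im}\,e^{i\psi}K)^2+\sin^2\psi=v(x-\xi)$. The averages (20) now yield

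$$
\begin{aligned}
{}[Z_0]_m&=\frac{4\kappa^4}{v\epsilon}\,(2Yf_m+f_m'),\\
[Z_1]_m&=\frac{\tau\sin^2\psi}{\kappa}[Z_0]_m+\frac{4\kappa^3}{v\epsilon}\big[\tau(x-\xi)f_m+(1-\tau)f_{m+1}\big].
\end{aligned} \tag{25}
$$

### 4. The limit and its normalisation

By the law of large numbers, $E_N\to e^{-(|c|^2+|\sigma|^2)/2}$ in mean square. At fixed $H'$, both $D$ and $sD$ are nonnegative polynomials in the Gaussian variables $w',W',\omega$, of degree bounded independently of $N$. The $L^2$ norm of such a polynomial is at most a constant times its $L^1$ norm, the constant depending only on the degree [17]. Since $E_N$ does not involve $H'$, the Cauchy–Schwarz inequality allows us to replace it by its limit in $\langle DE_N\rangle$ and $\langle sDE_N\rangle$.

The same inequality gives dominated convergence in (15), locally uniformly in $K$. Indeed,

$$
\langle E_N^2\rangle\le\big[1+2(|c|^2+|\sigma|^2)/N\big]^{-(N-2)/2},\qquad |c|^2+|w_\parallel|^2\ge\frac{2\kappa}{x\epsilon},
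$$

while the remaining factors grow at most as fixed powers of $|\sigma|$ and $1/\epsilon$. The prefactor in (15), multiplied by $\mathcal N_{N-2}$, equals $1/(4\pi^{3/2})$. Combining (15)–(17), (24) and (25) proves (11)–(13).

It remains to verify that no probability is lost in the limit. Take $\psi=0$ and put $\beta=p/l$, $g=q/l$ and $z=\kappa(1+g^2+\beta^2)/\beta$. Then $c=e_1/p$, $w_2=-zp$, $v=x-\xi=zp^2/\beta$ and $\tau=\kappa\beta/z$. The measure becomes

$$
\frac{du\,dv\,d\mu}{2\pi v^2}=\frac{\kappa^2z\,\beta^{M-1}}{4\pi^{3/2}p^2}\,e^{-(w_1^2+p^{-2}+z^2p^2)/2}\,dw_1\,dp\,dg\,d\beta . \tag{26}
$$

Up to a term odd in $w_1$, we have $2\kappa Y=(1-\tau)(w_1^2+p^{-2})+\tau z^2p^2$. The integrals over $w_1$ and $p$ give a factor $\pi e^{-z}$ and replace $w_1^2,p^2,p^{-2}$ by $1,1/z,1+z$. Hence

$$
\int\mathcal A\,d^2K=\frac{\kappa}{4\sqrt\pi}\int dg\,d\beta\,\beta^{M-1}e^{-z}\Big\{\big[z^2+(3M+2)z-2(M+1)\kappa\beta\big]f_M+2\kappa zf_{M+1}+2M\kappa f_{M-1}\Big\}.
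$$

Now $\int dg\,d\beta\,\beta^{m-1}e^{-z}=2\sqrt{\pi/\kappa}\,\mathrm K_{m+1/2}(2\kappa)$, where $\mathrm K$ is the Macdonald function. Powers of $z$ follow by differentiating in $\kappa$. The Bessel recurrences reduce the result to a Wronskian at argument $2\kappa$:

$$
\int\mathcal A\,d^2K=2\kappa\big(I_{M+3/2}\mathrm K_{M+1/2}+I_{M+1/2}\mathrm K_{M+3/2}\big)=1 . \tag{27}
$$

The point $\psi=0$ has the smallest $v$ on the disc. By (27) and (5), the whole disc therefore stays in a compact part of the half-plane $v>0$ with probability arbitrarily close to one. All the distributions below are thus normalised.

As a check, the same calculation for $\mathcal B$ has $M[(z+M)f_{M-1}+2\kappa f_M]$ in the braces. It gives $\int\mathcal B\,d^2K=M/2\kappa$, in agreement with (5).

## D. Joint distributions at optimal tuning

Let the quantity to be maximised be the modulus of a Möbius function of $K$ with no zero or pole at $v>0$. This covers both extrema of the transmission and, for $r_0=0$, of the reflection. Denote the direction of its gradient by $ie^{-2i\Psi(K)}$. Let $\nu(K)$ be the curvature of its level curve, counted as positive when the curve bends towards larger values.

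The Möbius function maps the disc (4) to a disc that excludes the origin. So the optimum is the only boundary point with $\psi=\Psi(K_\psi)$ modulo $\pi$. At this point $d[\psi-\Psi(K_\psi)]/d\psi=1+\nu s>0$. The density of the optimal $K$ is therefore

$$
\int_0^\pi d\psi\,\delta(\psi-\Psi(K))\,\big\langle(1+\nu s)\,\delta^2(K-K_\psi)\big\rangle=(\mathcal A+\nu\mathcal B)\big|_{\psi=\Psi(K)} .
$$

With (11), we obtain the extension of (2) to a tuned background:

$$
\mathcal P(u,v)=\frac{F_M(x,\xi)+(1+\nu_h)\,Q_M(x,\xi)}{2\pi v^2},\qquad \nu_h=\nu v-\cos2\Psi . \tag{28}
$$

Here $\nu_h$ is the curvature of the level curve in the hyperbolic metric $|dK|/v$.

### 1. Joint intensity-phase distribution

Set $t_0=1$. Since $i/\eta-K=i/(\eta t)$, the level curves of $T$ are circles about $i/\eta$. For the maximum, $2\Psi=\theta$ and $\nu=\eta\sqrt T$. Equation (1) gives $\eta v\sqrt T=\cos\theta-\sqrt T$, so $\nu_h=-\sqrt T$. For the minimum, $\nu_h$ and $\xi$ change sign.

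The reflection intensity and the loss are

$$
R=1+T-2\sqrt T\cos\theta,\qquad d=1-R-T=2\sqrt T(\cos\theta-\sqrt T). \tag{29}
$$

In these variables, (2) and (9) at $2\psi=\theta$ read

$$
x=\frac{\eta^{-1}R+\eta T}{d},\qquad \xi=\frac{2\sqrt T-(1+T-\eta^2T)\cos\theta}{\eta\,d}. \tag{30}
$$

Finally, $du\,dv=dT\,d\theta/(2\eta^2T^2)$. The joint distribution at maximal (upper signs) or minimal (lower signs) transmission is thus

$$
\boxed{\ \mathcal P_\pm(T,\theta)=\frac{F_M(x,\pm\xi)+(1\mp\sqrt T)\,Q_M(x,\pm\xi)}{4\pi T(\cos\theta-\sqrt T)^2}\ } \tag{31}
$$

for $0<\sqrt T<\cos\theta$, and zero otherwise. It is exact for all $M$, $\eta$ and $\gamma$.

At $M=0$ we have $Q_0=0$, and a rotation of $\rho$ shows that $F_0$ does not depend on $\xi$. Comparison of (11) with (2) identifies $F_0$ with $P_0$, and (31) reduces to the distribution of Ref. [1].

### 2. Joint distribution of the intensities

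By (29), $|\partial R/\partial\theta|=\sqrt y$ with $y=4T-(1+T-R)^2$, and both signs of $\theta$ contribute equally. Hence

$$
\boxed{\ \mathcal P_\pm(R,T)=\frac{2\big[F_M(x,\pm\xi)+(1\mp\sqrt T)\,Q_M(x,\pm\xi)\big]}{\pi(1-R-T)^2\sqrt y}\ } \tag{32}
$$

in the region $d>0$, $y>0$. Here $\cos\theta=(1+T-R)/(2\sqrt T)$ in (30).

For $t_0<1$ the optimal network is the same. By (1), all amplitudes are affine functions of the amplitude $t/t_0$ described by (31).

The map $K\to-1/K$, $\eta\to1/\eta$ exchanges $R$ and $T$. It is a hyperbolic isometry and multiplies $e^{2i\Psi}$ by $K^2/|K|^2$. It therefore preserves $x$, $\zeta$, $\nu_h$ and $du\,dv/v^2$, and (28) gives

$$
\mathcal P^{\,\max R}(R,T)\big|_\eta=\mathcal P^{\,\max T}(T,R)\big|_{1/\eta}, \tag{33}
$$

and likewise for the minima. The reflection–transmission symmetry of Refs. [1,4] thus survives tuning, provided the objective is exchanged as well.

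### 3. Weak and strong absorption

We give the leading asymptotics in three regimes.

*Weak absorption, $M\ge1$ fixed.* Here $v_-=O(\gamma)$ and $u_c=O(1)$, as seen from (26). The projector $\Pi$ becomes real, so $\kappa v_+\approx2\kappa s$ is a $\chi^2_M$ variable. Expanding in $1/s$,

$$
T_{\max}^{-1/2}=\eta\big(|K_c-i/\eta|-s\big)\approx1+\eta\,\frac{u_c^2+v_+v_-}{v_+}.
$$

The reciprocal of the last fraction is the value of $v_+$ for the image of the disc under $K\to-1/K$. The argument for (28) and (33) applies equally to the objective $v$, so this reciprocal has the same law as $v_+$. In distribution, therefore,

$$
1-T_{\max}\approx\frac{\eta\gamma}{2\chi_M^2}. \tag{34}
$$

*Strong absorption, $M=O(\sqrt\gamma)$.* Now $\rho$ and $\zeta$ are of order $\kappa^{-1/2}$. We may use $x+Y\approx2+|\zeta|^2+2|\rho|^2-2\,\mathrm{Re}\,\rho^*\zeta$ and $f_M\approx e^{2\kappa-M^2/4\kappa}/(2\sqrt\pi\kappa^2)$. The integrals become Gaussian:

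$$
F_M\approx\kappa\exp\Big[-\frac\kappa2\Big|\zeta-\frac M{2\kappa}\Big|^2\Big],\qquad Q_M\approx\frac M{2\kappa}F_M . \tag{35}
$$

At $M=0$ this reproduces the known form $P_0\approx\kappa e^{-\kappa(x-1)}$ [3].

*Strong absorption, $m=2M/\gamma$ fixed.* The weight (26) concentrates at $g=0$, $zp^2=1$ and $\beta-1/\beta=2m$. Thus $u_c\to0$ and $v_-\to1/\beta$, while $s\to m$. The attainable transmission lies between

$$
T_{\max,\min}\to\Big[1+\eta\big(\sqrt{1+m^2}\mp m\big)\Big]^{-2}. \tag{36}
$$

## E. Probability of perfect absorption

The eigenvalues of the two-channel $S$ matrix are $1$ and $-(1-i\eta K)/(1+i\eta K)$. Coherent perfect absorption therefore occurs at $K=-i/\eta$. It can be reached precisely when the disc (4) covers this point. For $M\ge2$ a lossless network suffices, because the surface of the ellipsoid of currents in Sec. B already projects onto the whole disc.

Let $p_M(K)$ be the probability that the disc covers $K$. Averaging the gradient of its indicator function gives

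$$
\nabla p_M=-2\int_0^\pi d\psi\;ie^{-2i\psi}\,\mathcal B ,
$$

where vectors are written as complex numbers. In this notation $\nabla x=(K+ix)/v$, so $\zeta=v\,(ie^{-2i\psi})^*\,\nabla x$. Hence $\chi=\arg\zeta$ is the angle between the normal and $\nabla x$.

Since $Q_M$ is even in $\chi$, $\nabla p_M$ is parallel to $\nabla x$, and $p_M$ depends on $x$ alone. It vanishes as $x\to\infty$, by Sec. C4. Integrating, we find

$$
p_M(x)=\int_x^\infty\frac{dx'}{\sqrt{x'^2-1}}\int_0^\pi\frac{d\chi}\pi\,\cos\chi\;Q_M\big(x',\sqrt{x'^2-1}\cos\chi\big). \tag{37}
$$

This is the exact probability that any prescribed complex amplitude is attainable. For perfect absorption, $x=(\eta+\eta^{-1})/2$, so the probability is the same at reciprocal couplings.

At $\eta=1$ and strong absorption, inserting (35) gives

$$
p_M(1)\approx1-e^{-M^2/2\gamma}. \tag{38}
$$

Perfect absorption thus becomes likely at $M\sim\sqrt\gamma$, well before the range (36) of the transmission opens at $M\sim\gamma$.

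## F. Conclusions

We have extended the exact joint statistics of scattering on a resonance from a fixed chaotic background to an optimally tuned one with any number of ports. The whole effect of tuning is to replace $P_0$ by $F_M+(1\mp\sqrt T)Q_M$. The dimension of the integrals does not grow with $M$. The same two functions give the optimal reflection, its symmetry with the optimal transmission, and the probability of perfect absorption.

The results hold at a single energy, for preserved time-reversal invariance, and for a network that may interconnect the ports. If each port carries only its own load, they remain exact at $M=1$. For $M>1$ they bound the performance of such a device, since its attainable set lies within the disc. The exact statistics for separate loads, and the full joint law of the centre and radius of the disc, are not determined here.

## References

1. D. V. Savin, Acta Phys. Pol. A **132**, 1688 (2017); arXiv:1712.07178.
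2. D. V. Savin, M. Richter, U. Kuhl, O. Legrand, and F. Mortessagne, Phys. Rev. E **96**, 032221 (2017).
3. Y. V. Fyodorov and D. V. Savin, JETP Lett. **80**, 725 (2004); D. V. Savin, H.-J. Sommers, and Y. V. Fyodorov, JETP Lett. **82**, 544 (2005).
4. D. V. Savin, arXiv:1710.11071; Phys. Rev. Research **2**, 013246 (2020).
5. M. Dupré, P. del Hougne, M. Fink, F. Lemoult, and G. Lerosey, Phys. Rev. Lett. **115**, 017701 (2015).
6. M. F. Imani, D. R. Smith, and P. del Hougne, arXiv:2003.01766; B. W. Frazier, T. M. Antonsen, S. M. Anlage, and E. Ott, Phys. Rev. Research **2**, 043422 (2020); J. Erb, N. Shaibe, and S. M. Anlage, arXiv:2609.13085.
7. M. Nerini, H. Li, and B. Clerckx, arXiv:2411.04949.
8. P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **55**, 4695 (1997); A. Grabsch, J. Phys. A **53**, 025202 (2020).
9. S. B. Fedeli and Y. V. Fyodorov, arXiv:1905.04157; Y. V. Fyodorov, arXiv:2308.05682.
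10. Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.
11. C.-Z. Wang *et al.*, arXiv:2501.12511.
12. H. Weyl, Math. Ann. **68**, 220 (1910).
13. J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Ch. 6.
14. Y. V. Fyodorov, arXiv:2506.21058.
15. A. Edelman, J. Multivariate Anal. **60**, 203 (1997).
16. H. Kösters, arXiv:0803.0932, Sec. 2.
17. S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Ch. 5.
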